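\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\aQ}{\overline{\mathbb{Q}}}
\newcommand{\aZ}{\overline{\mathbb{Z}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\flb}{\overline{\mathfrak{l}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\la}{\lambda}
\newcommand{\phiEp}{\varphi_{E,p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\newtheorem*{Question}{Question}
\newtheorem*{TheoI}{Theorem I (Uniform irreducibility)}
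\newtheorem*{TheoII}{Theorem II (The reducible representations)}
\newtheorem*{TheoCheb}{Theorem (Least prime, \cite{LMO})}
\newtheorem*{TheoTors}{Theorem (Merel--Oesterl\'e, \cite{Mer,DKSS})}
\newtheorem*{TheoCM}{Theorem (Complex multiplication)}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[proposition]{Notation}

\title{A short proof of David's irreducibility criterion\\ for semistable elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a Galois number field. David proved that, for $p$ beyond an explicit bound depending only on $K$, a reducible mod $p$ representation of a semistable elliptic curve over $K$ comes, after semisimplification, from a curve with complex multiplication and everywhere good reduction. We give a short proof, which recovers her bound and also applies to fields that are not Galois. The field of complex multiplication is read off from the ramification above $p$, and the curve is obtained by a twist.
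\end{abstract}

\section*{Introduction}

The purpose of this note is to simplify the proof of the two main theorems of David~\cite{Dav12}. One determines the fields over which semistable elliptic curves have no isogenies of large prime degree (Theorem~I). The other describes the Galois action on the torsion points when such an isogeny exists (Theorem~II).

Let $\aQ\subset\C$ be the field of algebraic numbers and $\aZ$ its ring of integers. For a number field $F\subset\aQ$, put $G_F=\Gal(\aQ/F)$. Throughout, $K\subset\aQ$ is a number field of degree $d$ and class number~$h$. We write $\Delta$ for the absolute value of its discriminant, $H$ for its Hilbert class field, and $g$ for the degree of its Galois closure over $\Q$. Given an elliptic curve $E/K$ and a prime $p$, let $\phiEp$ be the representation of $G_K$ on $E[p]$. Its determinant is the cyclotomic character $\chi_p$.

For semistable curves over $\Q$, Mazur~\cite{Maz} showed that $\phiEp$ is irreducible when $p>7$. Kraus asked what happens over other fields.

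\begin{Question}
As $E$ ranges over the semistable elliptic curves over $K$, are the primes $p$ for which $\phiEp$ is reducible bounded?
\end{Question}

Kraus obtained explicit bounds for quadratic fields and for several other families~\cite{Kra96,Kra07}. David settled the question for all Galois fields, with an explicit bound $C_K$ that we recall in Definition~\ref{def:C}. We prove her theorems for every number field, with the bound $B_K$ of Definition~\ref{def:B}. When $K/\Q$ is Galois, we have $B_K\le C_K$.

\begin{TheoI}
For a number field $K$, conditions 1 and 2 are equivalent.
\begin{enumerate}
\item No elliptic curve over $K$ has both complex multiplication defined over $K$ and everywhere good reduction.
\item There is a number $B$ such that $\phiEp$ is irreducible whenever $E/K$ is semistable and $p>B$.
\end{enumerate}
If they hold, one can take $B=B_K$, and also $B=C_K$ when $K/\Q$ is Galois.
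\end{TheoI}

The substance of Theorem~I lies in the following statement.

\begin{TheoII}
Let $E/K$ be semistable and let $\phiEp$ be reducible. Assume that $p>B_K$, or that $K/\Q$ is Galois and $p>C_K$. Then the semisimplification of $\phiEp$ is isomorphic to $\varphi_{E',p}$ for some elliptic curve $E'/K$ with complex multiplication defined over $K$ and everywhere good reduction.
\end{TheoII}

Other work on this subject concerns the twelfth powers of the diagonal characters of $\phiEp$, for curves that need not be semistable. Momose~\cite{Mom} classified these powers. His theorem was made explicit in~\cite{Dav11} and reworked for arbitrary fields by Banwait and Derickx~\cite{BD}. Larson and Vaintrob~\cite[Theorem~1]{LV} compare the twelfth powers, over any number field, with those of a curve with complex multiplication. These statements give neither the exact isomorphism nor the good reduction in Theorem~II, and we know of no earlier proof of it besides~\cite{Dav12}.

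Until the proof of Theorem~I, $E/K$ is semistable, $p\ge5$ is unramified in $K$, and $E[p]$ has a $G_K$-stable line $W$. We call $\la$ and $\la'$, in an order to be chosen, the characters of $W\subset E$ and of $E[p]/W\subset E/W$. Thus $\la\la'=\chi_p$. We fix a prime $\fP$ of $\aZ$ above $p$ and regard $\Fp$ as a subfield of $\aZ/\fP$.

Our starting point is that of Momose and David. A \emph{signature} records the ramification of $\la$ above $p$, class field theory turns it into a congruence for Frobenius eigenvalues, and at a small prime this congruence is an equality. From there, \cite{Dav12} sorts the small primes into four cases and imports from~\cite{Dav11} the fact that they share one Frobenius field. It then builds a character of the id\`eles place by place, extends it across $p$, and invokes the theorem that such a character comes from an elliptic curve. Two short arguments replace these steps.
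\begin{itemize}
\item We \emph{define} a field $L$ by the stabiliser of the signature, as one defines a reflex field. The torsion bound of Merel and Oesterl\'e, used first, gives $L\ne\Q$. The equality at a small prime places $L$ in a field of degree at most $2$. No cases arise, and different primes need not be compared. (The invariance of the signature behind this is also a step in~\cite{Dav11,Dav12}, and reflex fields appear in~\cite{LV}.)
\item We take \emph{any} curve with complex multiplication by $\OL$ and twist it until $\la$ occurs in its $p$-torsion. The twist has good reduction everywhere because $\la$ and $\la'$ never ramify at the same place. No Hecke character has to be constructed. (Twisting by units, and testing good reduction on the torsion at one prime of $L$, are classical devices; see~\cite{CW} and~\cite[\S5]{Rub}.)
\end{itemize}
The effective Chebotarev theorem, whose constant occurs in $C_K$, serves only to check that $B_K\le C_K$. In that check, a standard packing argument replaces the estimate of Bugeaud and Gy\H{o}ry~\cite{BG} used in~\cite{Dav12}.

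Section~\ref{sec:local} collects the local facts. Section~\ref{sec:global} gives the reciprocity law and the bounds. Section~\ref{sec:proofs} proves the theorems.

\section{Local behaviour of the isogeny characters}\label{sec:local}

\subsection{Away from $p$}

\begin{proposition}\label{prop:away}
Let $\q\nmid p$ be a prime of $K$. Then $\la$ and $\la'$ are unramified at $\q$. The value $\la(\q)$ of $\la$ at an arithmetic Frobenius element is the residue modulo $\fP$ of an algebraic integer $\beta_\q$ that is rational or imaginary quadratic and satisfies $|\beta_\q|\le N\q$.
\end{proposition}

\begin{proof}
If $E$ has good reduction at $\q$, then $E[p]$ is unramified there. The characteristic polynomial of Frobenius is the reduction of $X^2-tX+N\q$, where $t\in\Z$ and $t^2\le4N\q$. Take for $\beta_\q$ a root that reduces to $\la(\q)$.

If the reduction is multiplicative, Tate's uniformisation shows that the two characters restrict to $\theta$ and $\theta\chi_p$ on the decomposition group, with $\theta$ unramified and $\theta^2=1$. Take $\beta_\q$ in $\{\pm1,\pm N\q\}$.
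\end{proof}

We extend $\q\mapsto\la(\q)$ multiplicatively to the fractional ideals prime to $p$.

\subsection{Above $p$: the signature}

\begin{proposition}\label{prop:above}
At each prime $\p\mid p$ of $K$, exactly one of $\la,\la'$ is ramified, and it agrees with $\chi_p$ on the inertia group.
\end{proposition}

\begin{proof}
Since $p$ is unramified in $K$, the character $\chi_p$ is ramified at $\p$, and \cite[\S\S1.11--1.12]{Ser} gives the following alternative. For ordinary or multiplicative reduction, inertia acts on $E[p]$ with diagonal characters $\chi_p$ and $1$. For supersingular reduction, its image is cyclic of order $p^2-1$. The latter is impossible, because the image of $\phiEp$ has order dividing $p(p-1)^2$.
\end{proof}

\begin{notation}
Let $\Sigma$ be the set of embeddings $K\to\aQ$. The group $G_\Q$ acts transitively on it by composition. The \emph{signature} of $\la$ is
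\[
S=\{\tau\in\Sigma:\ \la\text{ is ramified at }\tau^{-1}(\fP)\}.
\]
We label the two characters so that $S$ contains the inclusion $\iota:K\subset\aQ$. For $\alpha\in K$, put $\alpha^S=\prod_{\tau\in S}\tau(\alpha)$. Then $\sigma(\alpha^S)=\alpha^{\sigma S}$ for all $\sigma\in G_\Q$.
\end{notation}

Recall that if a prime $\fQ$ of $\aZ$ and a prime $\q$ of $K$ lie above the same rational prime $q$, then the $\tau\in\Sigma$ with $\tau^{-1}(\fQ)=\q$ correspond bijectively to the $\Q_q$-embeddings of $K_\q$ in $\aQ_q$.

\section{Global tools}\label{sec:global}

\subsection{The reciprocity law for $\la$}

The following is the semistable form of \cite[Lemma~1]{Mom}.

\begin{proposition}\label{prop:rec}
If $\alpha\in K^\times$ is prime to $p$, then $\la(\alpha\OK)\equiv\pm\alpha^S\pmod{\fP}$.
\end{proposition}

\begin{proof}
View $\la$ as a character of the id\`ele class group. The product of its local values at $\alpha$ is $1$. The infinite places contribute $\pm1$, and the primes not above $p$ contribute $\la(\alpha\OK)$. A prime $\p\mid p$ contributes $1$ if $\la$ is unramified there. Otherwise it contributes the local value of $\chi_p$ at the unit $\alpha$, which is $N_{K_\p/\Q_p}(\alpha)^{-1}$ modulo $p$. This norm is the product of the $\tau(\alpha)$ with $\tau^{-1}(\fP)=\p$.
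\end{proof}

\subsection{Small primes and the bound $B_K$}

For nonzero $\gamma\in\OK$, put $M(\gamma)=\prod_{\tau\in\Sigma}\max(1,|\tau(\gamma)|)$. Only finitely many $\gamma$ have $M(\gamma)$ below a given number. A prime $\q$ above $q$ has \emph{local degree one} if $K_\q=\Q_q$. Such primes have density one, so they occur in every ideal class.

\begin{definition}[The bound $B_K$]\label{def:B}
Let $M_K$ be the least number such that each ideal class of $K$ contains a prime $\q$ of local degree one for which $\q^h$ has a generator $\gamma_\q$ with $M(\gamma_\q)\le M_K$. Fix one such pair $(\q,\gamma_\q)$ for each class, and let $T$ be the set of these primes. Put
\[
B_K=\max\left\{\Delta,\ (2M_K)^{2g},\ \bigl(1+3^{dh/2}\bigr)^2\right\}.
\]
\end{definition}

For $\q\in T$ we have $2\le(N\q)^h=|N_{K/\Q}(\gamma_\q)|\le M_K$. Hence a prime $p>B_K$ is at least $5$, is unramified in $K$, and lies below no prime of $T$.

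\subsection{Comparison with David's bound}

This subsection is needed only for the assertions about $C_K$.

\begin{TheoCheb}
There is an effectively computable absolute constant $A$ such that, for every finite Galois extension $F/\Q$, each conjugacy class of $\Gal(F/\Q)$ is the Frobenius class of an unramified prime $q\le2\,|\mathrm{disc}\,F|^A$.
\end{TheoCheb}

Let $A$ be any constant with this property. The least prime that splits in $\Q(\sqrt{-3})$ is $7$, so $A\ge1$. Let $r$ and $R$ be the unit rank and the regulator of $K$. Let $\delta>0$ satisfy $\log M(u)\ge\delta$ for all units $u$ of infinite order; the number $\delta_K$ of \cite{Dav12} is such a $\delta$.

\begin{definition}[The bound $C_K$ of \cite{Dav12}]\label{def:C}
With $n=2\Delta^{Ah}$ and $C_2=\exp(d\,r^{r+1}\delta^{1-r}R)$, put
\[
C_K=\max\left\{\bigl(n^{2h}C_2+n^h\bigr)^{2d},\ \bigl(1+3^{dh/2}\bigr)^2\right\}.
\]
\end{definition}

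\begin{lemma}\label{lem:gen}
Every nonzero principal ideal $\fa\subset\OK$ has a generator $\gamma$ with $M(\gamma)\le C_2\,N\fa$.
\end{lemma}

\begin{proof}
Let $\tau_0,\dots,\tau_r$ represent the infinite places, with local degrees $d_i$. Give the hyperplane $V=\{\sum x_i=0\}$ of $\R^{r+1}$ the measure $dx_1\cdots dx_r$ and the norm $\|x\|=\frac12\sum|x_i|=\sum\max(0,x_i)$. Define a homomorphism $x:K^\times\to V$ by
\[
x_i(\gamma)=d_i\log|\tau_i(\gamma)|-\frac{d_i}{d}\log|N_{K/\Q}(\gamma)|.
\]
For integral $\gamma$ we have $\log M(\gamma)\le\log|N_{K/\Q}(\gamma)|+\|x(\gamma)\|$, with equality for units. So the lattice $\Lambda=x(\OK^\times)$, which has covolume $R$, has no nonzero vector shorter than $\delta$.

Choose a generator $\gamma$ of $\fa$ with $\rho=\|x(\gamma)\|$ minimal. It suffices to show that $\rho\le\log C_2$, and we may assume $\rho>0$, so that $r\ge1$. By minimality, the segment from $0$ to $x(\gamma)$ projects to a shortest path in $V/\Lambda$. This path therefore carries at least $\rho/\delta$ points at mutual distance at least $\delta$. The open balls of radius $\delta/2$ around them are embedded in $V/\Lambda$ and disjoint. Each contains a translate of $\{|x_1|+\dots+|x_r|<\delta/2\}$, of volume $\delta^r/r!$. Hence $\rho\le r!\,\delta^{1-r}R\le\log C_2$.
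\end{proof}

\begin{proposition}\label{prop:compare}
If $K/\Q$ is Galois, then $B_K\le C_K$.
\end{proposition}

\begin{proof}
The field $H$ is Galois over $\Q$, and $|\mathrm{disc}\,H|=\Delta^h$. So each $\sigma\in\Gal(H/K)$ is the Frobenius element over $\Q$ of a prime of $H$ above an unramified prime $q\le n$. The prime of $K$ below it has local degree one and Artin symbol $\sigma$. Thus each ideal class contains a prime of local degree one and norm at most $n$. By Lemma~\ref{lem:gen}, $2M_K\le2n^hC_2\le n^{2h}C_2$. Finally, $g=d$ and $\Delta\le n\le C_K$.
\end{proof}

\section{Proofs of Theorems I and II}\label{sec:proofs}

By Proposition~\ref{prop:compare}, it is enough to work with $B_K$. From now on, $p>B_K$.

\subsection{The field of the signature}

\begin{TheoTors}
If an elliptic curve over a number field of degree $D$ has a rational point of prime order $p$, then $p\le(1+3^{D/2})^2$.
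\end{TheoTors}

\begin{lemma}\label{lem:proper}
We have $S\neq\Sigma$.
\end{lemma}

\begin{proof}
Otherwise $\la'$ is unramified at all finite places. Its square is then unramified at the infinite places too, so $\la'$ takes only the values $\pm1$ on $G_H$. One of $E$ and $E/W$ has a subgroup of order $p$ with character $\la'$. The twist of this curve over $H$ by $\la'|_{G_H}$ has an $H$-rational point of order $p$. Since $[H:\Q]=dh$, this contradicts $p>B_K$.
\end{proof}

\begin{lemma}\label{lem:equal}
For $\q\in T$ we have $\gamma_\q^S=\pm\beta_\q^h$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:away} and~\ref{prop:rec}, one of the algebraic integers $\gamma_\q^S\pm\beta_\q^h$ lies in $\fP$. It has degree at most $2g$, and its conjugates have absolute value at most $M(\gamma_\q)+(N\q)^h\le2M_K$. Its norm is therefore a multiple of $p$ of absolute value at most $(2M_K)^{2g}<p$, so it is zero.
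\end{proof}

\begin{proposition}\label{prop:field}
Let $L$ be the number field such that $G_L$ is the stabiliser of $S$ in $G_\Q$.
\begin{enumerate}
\item The field $L$ is imaginary quadratic and contained in $K$.
\item The prime $p$ splits in $L$ as $\fl\,\flb$, where $\fl=\fP\cap L$. The character $\la$ ramifies only above $\fl$, and $\la'$ only above $\flb$.
\item For each ideal $\fa\subset\OK$ prime to $p$, the ideal $N_{K/L}(\fa)$ has a generator congruent to $\la(\fa)$ modulo~$\fl$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $S$ is neither empty nor all of $\Sigma$, we have $L\ne\Q$. Let $\q\in T$. A prime $\fQ$ of $\aZ$ contains $\tau(\gamma_\q)$ only if $\tau^{-1}(\fQ)=\q$. As $\q$ has local degree one, this happens for at most one $\tau$. The $\tau(\gamma_\q)$ are thus pairwise coprime non-units, and distinct subsets of $\Sigma$ give distinct products. So $\sigma\in G_\Q$ fixes $\gamma_\q^S$ if and only if $\sigma S=S$. By Lemma~\ref{lem:equal},
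\[
\Q\ne L=\Q(\gamma_\q^S)\subset\Q(\beta_\q).
\]
Hence $L=\Q(\beta_\q)$ for every $\q\in T$, and $L$ is imaginary quadratic.

Having index $2$, the group $G_L$ has at most two orbits on $\Sigma$. They must be $S$ and its complement, and every element outside $G_L$ exchanges them. Since $G_K$ fixes $\iota\in S$, we get $G_K\subset G_L$. So $L\subset K$, and $S=G_L\,\iota$ is the set of embeddings that fix $L$ pointwise. In particular, $\alpha^S=N_{K/L}(\alpha)$.

(2) If $\sigma(\fP)=\fP$, then $\sigma S=S$ by the definition of $S$. So $G_L$ contains the decomposition group of $\fP$, which means that $p$ splits in $L$. The prime $\tau^{-1}(\fP)$ lies above $\fl$ if $\tau\in S$, and above $\flb$ otherwise. Now apply Propositions~\ref{prop:away} and~\ref{prop:above}.

(3) For $\q\in T$, Lemma~\ref{lem:equal} gives $N_{K/L}(\q)^h=\beta_\q^h\OL$, and so $N_{K/L}(\q)=\beta_\q\OL$. Write $\fa=\alpha\q$ with $\q\in T$ and $\alpha$ prime to $p$. Both elements $\pm N_{K/L}(\alpha)\beta_\q$ generate $N_{K/L}(\fa)$. By Proposition~\ref{prop:rec}, one of them is congruent to $\la(\alpha\OK)\la(\q)=\la(\fa)$.
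\end{proof}

\subsection{Proof of Theorem II}

We use the following textbook facts \cite[Chapter~II, Theorems~2.2, 4.1, 9.1 and~9.2]{Sil}. Endomorphisms are identified with elements of $K$ through their action on differentials.

\begin{TheoCM}
Let $L\subset K$ be an imaginary quadratic field. If $K$ contains the Hilbert class field of $L$, there is an elliptic curve $X/K$ with $\End_K(X)=\OL$. For every such curve and every prime $\q$ of $K$, there is a homomorphism $\varepsilon_\q:K_\q^\times\to L^\times$ with these properties.
\begin{enumerate}
\item[(a)] The element $\varepsilon_\q(x)$ generates $N_{K/L}(\q)^{\val_\q(x)}$.
\item[(b)] If $\fm$ is a prime of $L$ not below $\q$, the local Artin symbol of $x$ acts on $X[\fm]$ as multiplication by $\varepsilon_\q(x)$.
\item[(c)] The curve $X$ has good reduction at $\q$ if and only if $\varepsilon_\q$ is trivial on the units of $K_\q$.
\end{enumerate}
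\end{TheoCM}

\begin{proof}[Proof of Theorem II]
Let $L$ and $\fl$ be as in Proposition~\ref{prop:field}. The order of $\OL^\times$ is $2$, $4$ or $6$, hence prime to $p$. So this group injects into $\Fp^\times$ under reduction modulo $\fl$, and also modulo $\flb$.

Every prime $\q\nmid p$ of $K$ has principal norm in $L$, so its Frobenius element acts trivially on the Hilbert class field of $L$. By Chebotarev's theorem, $K$ contains that field. Choose any $E_0/K$ with $\End_K(E_0)=\OL$, and let $\la_0:G_K\to(\OL/\fl)^\times=\Fp^\times$ be the character of $E_0[\fl]$.

Let $\q\nmid p$ be a prime of good reduction for $E_0$. Both $\la_0(\q)$ and $\la(\q)$ are residues of generators of $N_{K/L}(\q)$: the first by (a) and (b), the second by Proposition~\ref{prop:field}(3). Their ratio is thus the residue of a unit. By Chebotarev's theorem again, $\la/\la_0$ takes all its values in the image of $\OL^\times$. It therefore lifts to a continuous character
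\[
\eta:G_K\longrightarrow\OL^\times=\Aut(E_0).
\]
Let $E'/K$ be the twist of $E_0$ by $\eta$. There is an isomorphism $f:E_0\to E'$ over $\aQ$ such that $\sigma(f(P))=f(\eta(\sigma)\sigma(P))$ for $\sigma\in G_K$. The values of $\eta$ commute with $\OL$, so $\End_K(E')=\OL$. The character of $E'[\fl]$ is $\eta\la_0=\la$. Since $E'[p]=E'[\fl]\oplus E'[\flb]$ has determinant $\chi_p$, the character of $E'[\flb]$ is $\la'$. Thus $\varphi_{E',p}\simeq\la\oplus\la'$, which is the semisimplification of $\phiEp$.

Finally, let $\q$ be any prime of $K$, possibly above $p$. Choose $\fm\in\{\fl,\flb\}$ not below $\q$. By Proposition~\ref{prop:field}(2), $E'[\fm]$ is unramified at $\q$. Apply (a)--(c) to $X=E'$. For a unit $u$ of $K_\q$, the element $\varepsilon_\q(u)$ lies in $\OL^\times$ by (a) and is congruent to $1$ modulo $\fm$ by (b), so it equals $1$. By (c), $E'$ has good reduction at $\q$.
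\end{proof}

\subsection{Proof of Theorem I}

If condition 1 holds, Theorem~II gives condition 2 with the stated bounds.

Conversely, suppose that $E'/K$ has everywhere good reduction and that $\End_K(E')$ is an order $\mathcal O$ in an imaginary quadratic field. Then $E'$ is semistable. There are infinitely many primes $p$ with $\mathcal O/p\mathcal O\simeq\Fp\times\Fp$. For each of them this ring acts faithfully on $E'[p]$, and the image of a nontrivial idempotent is a $G_K$-stable line. So condition 2 fails.\qed

\begin{thebibliography}{DKSS23}

\bibitem[BD22]{BD}
B.~S. Banwait and M.~Derickx.
Explicit isogenies of prime degree over number fields.
arXiv:2203.06009, 2022.

\bibitem[BG96]{BG}
Y.~Bugeaud and K.~Gy\H{o}ry.
Bounds for the solutions of unit equations.
\emph{Acta Arith.}, 74:67--80, 1996.

\bibitem[CW77]{CW}
J.~Coates and A.~Wiles.
On the conjecture of Birch and Swinnerton-Dyer.
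\emph{Invent. Math.}, 39:223--251, 1977.

\bibitem[Dav11]{Dav11}
A.~David.
Caract\`ere d'isog\'enie et crit\`eres d'irr\'eductibilit\'e.
arXiv:1103.3892, 2011.

\bibitem[Dav12]{Dav12}
A.~David.
Crit\`ere d'irr\'eductibilit\'e pour les courbes elliptiques semi-stables sur un corps de nombres.
arXiv:1202.1649, 2012.

\bibitem[DKSS23]{DKSS}
M.~Derickx, S.~Kamienny, W.~Stein, and M.~Stoll.
Torsion points on elliptic curves over number fields of small degree.
\emph{Algebra Number Theory}, 17:267--308, 2023.

\bibitem[Kra96]{Kra96}
A.~Kraus.
Courbes elliptiques semi-stables et corps quadratiques.
\emph{J. Number Theory}, 60:245--253, 1996.

\bibitem[Kra07]{Kra07}
A.~Kraus.
Courbes elliptiques semi-stables sur les corps de nombres.
\emph{Int. J. Number Theory}, 3:611--633, 2007.

\bibitem[LMO79]{LMO}
J.~C. Lagarias, H.~L. Montgomery, and A.~M. Odlyzko.
A bound for the least prime ideal in the Chebotarev density theorem.
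\emph{Invent. Math.}, 54:271--296, 1979.

\bibitem[LV14]{LV}
E.~Larson and D.~Vaintrob.
Determinants of subquotients of Galois representations associated with abelian varieties.
\emph{J. Inst. Math. Jussieu}, 13:517--559, 2014.

\bibitem[Maz78]{Maz}
B.~Mazur.
Rational isogenies of prime degree.
\emph{Invent. Math.}, 44:129--162, 1978.

\bibitem[Mer96]{Mer}
L.~Merel.
Bornes pour la torsion des courbes elliptiques sur les corps de nombres.
\emph{Invent. Math.}, 124:437--449, 1996.

\bibitem[Mom95]{Mom}
F.~Momose.
Isogenies of prime degree over number fields.
\emph{Compositio Math.}, 97:329--348, 1995.

\bibitem[Rub99]{Rub}
K.~Rubin.
Elliptic curves with complex multiplication and the conjecture of Birch and Swinnerton-Dyer.
In \emph{Arithmetic Theory of Elliptic Curves}, Lecture Notes in Math.~1716, pages 167--234. Springer, 1999.

\bibitem[Ser72]{Ser}
J.-P. Serre.
Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques.
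\emph{Invent. Math.}, 15:259--331, 1972.

\bibitem[Sil94]{Sil}
J.~H. Silverman.
\emph{Advanced Topics in the Arithmetic of Elliptic Curves}.
Graduate Texts in Math.~151. Springer, 1994.

\end{thebibliography}

\end{document}
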